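\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EA{\EuScript{A}}
\newcommand\EB{\EuScript{B}}
\newcommand\EC{\EuScript{C}}
\newcommand\ED{\EuScript{D}}
\newcommand\EE{\EuScript{E}}
\newcommand\EK{\EuScript{K}}
\newcommand\EM{\EuScript{M}}
\newcommand\EN{\EuScript{N}}
\newcommand\EP{\EuScript{P}}
\newcommand\EU{\EuScript{U}}
\newcommand\EX{\EuScript{X}}
\newcommand\EY{\EuScript{Y}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\fpdim{\mathrm{FPdim}}
\newcommand\im{\mathrm{Im}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Mext{\EuScript{M}_{ext}}
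\newcommand\umtce{$\mathrm{UMTC}_{/\EE}$}

\begin{document}

\begin{center} \LARGE
An exchange formula for modular extensions\\
and a short proof of the Lan--Kong--Wen theorem
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lan, Kong and Wen proved that the modular extensions of a symmetric fusion category $\EE$ form a finite abelian group, and that those of a unitary braided fusion category with M\"{u}ger center $\EE$, if there are any, form a torsor over this group. In this work, we give a short proof of this theorem. The product of two extensions is a subcategory of a fusion category whose Drinfeld center has three factors: the two extensions and the reverse of their product. Regrouping the factors inverts the product. The unit law, the inverses, the freeness and the transitivity all follow from this observation, which applies equally to non-minimal and to non-unitary extensions.
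\end{abstract}

\tableofcontents

\section{Introduction}

In this work, we give a simpler proof of the main theorem of Lan, Kong and Wen \cite{lkw}, which underlies their proposed classification of 2+1D topological orders with a finite symmetry. Fix a symmetric fusion category $\EE$. The theorem concerns the following two notions.
\begin{enumerate}
\item A {\it unitary modular tensor category over $\EE$}, or a \umtce, is a unitary braided fusion category $\EC$ whose M\"{u}ger center is identified with $\EE$. For example, $\EE$ is one.
\item A {\it modular extension} of $\EC$ (called minimal in \cite{mueger}) is a unitary modular tensor category (UMTC) $\EM$ with a braided full embedding $\iota_\EM:\EC\hookrightarrow\EM$ whose image is the centralizer of $\EE$. For example, the canonical embedding $\iota_0:\EE\hookrightarrow Z(\EE)$ into the Drinfeld center is a modular extension of $\EE$.
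\end{enumerate}
Let $\Mext(\EC)$ be the set of equivalence classes of modular extensions of $\EC$. We write $\ast_\EE$ for the product that is denoted by $\boxtimes_\EE^{(-,-)}$ in \cite{lkw} (see Def.\,\ref{def:glue}).

\begin{thm}[{\cite[Thm.\,1.1]{lkw}}] \label{thm:main}
Under $\ast_\EE$, the set $\Mext(\EE)$ is a finite abelian group with identity element $(Z(\EE),\iota_0)$. If a \umtce\ $\EC$ has a modular extension, then $\ast_\EE$ defines a free and transitive action of this group on $\Mext(\EC)$.
\end{thm}

The commutativity and the associativity of $\ast_\EE$ are formal. Most of the work in \cite{lkw} goes into three further arguments. The unit law is proved by $\alpha$-induction into a relative center \cite[Lemma\,4.18]{lkw}. The freeness needs an associativity law that mixes two different products \cite[Lemma\,5.3]{lkw}. The transitivity is reduced to the theorem of Fr\"{o}hlich, Fuchs, Runkel and Schweigert on the left and right centers of a non-commutative Frobenius algebra \cite[Thm.\,5.20]{ffrs}. As far as we know, this is still the standard proof (see for example \cite[Sec.\,3.2, 4]{schopieray}).

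We replace all three arguments by one formula. If $\EB$ and $\ED$ are the centralizers of each other in a UMTC $\EM$, and a bar denotes the reversed braiding, then
\begin{equation} \label{eq:intro}
\EM\ast_\EB\EP\simeq\EN \qquad\Longleftrightarrow\qquad \EM\ast_\ED\overline{\EN}\simeq\overline{\EP}.
\end{equation}
The proof (see Thm.\,\ref{thm:exchange}) computes one hom space and one dimension. It rests on the basic properties of commutative separable algebras, which are also background material in \cite{lkw}. No result of \cite{lkw} is assumed. The elementary steps that we keep from that paper are proved again and credited where they occur. We discuss the earlier relatives of (\ref{eq:intro}), including the approach via fusion 2-categories, in Remark\,\ref{rema:earlier}.

\medskip
The paper is arranged as follows: in Sec.\,\ref{sec:physics}, we describe the physical picture behind the proof; in Sec.\,\ref{sec:prelim}, we state the standard results that we use; in Sec.\,\ref{sec:glue}, \ref{sec:exchange}, we define the product and prove (\ref{eq:intro}); in Sec.\,\ref{sec:group}, we prove the first half of Thm.\,\ref{thm:main}; in Sec.\,\ref{sec:torsor}, we prove the second half; in Sec.\,\ref{sec:outlook}, we conclude with two questions.

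\section{Junctions of three topological orders} \label{sec:physics}

This section is only a motivation and is not used in the proofs.

Stack two 2+1D topological orders $\EM$ and $\EP$, and condense anyons in one half of the plane so as to produce a phase $\EN$. The two halves are separated by a gapped domain wall, whose excitations form a fusion category $\EA$ \cite{kk,kong}. Now pull the two layers apart. We see three half-planes attached to a common line, like three pages of a book. Algebraically,
$$
Z(\EA)\simeq\EM\boxtimes\EP\boxtimes\overline{\EN}.
$$
This picture does not remember which two pages were stacked. If we stack $\EM$ with $\overline{\EN}$ instead, the same line becomes a wall between $\EM\boxtimes\overline{\EN}$ and $\overline{\EP}$. To undo the first condensation, it then remains to find which anyons of $\EM\boxtimes\overline{\EN}$ condense on this wall. They are the pairs that can annihilate each other on the line, so they are read off from the intersection of $\EM$ and $\EN$ inside $\EA$.

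\section{Braided fusion categories and condensable algebras} \label{sec:prelim}

In this section, we set our notations and state the known results that we need. Categories and functors are $\mathbb{C}$-linear. An isomorphism between monoidal functors always means a monoidal one.

\subsection{Centralizers and central functors}

For a fusion category $\EA$, we denote the set of isomorphism classes of simple objects by $O(\EA)$ and the Frobenius--Perron dimension by $\fpdim(\EA)$. A proper fusion subcategory has strictly smaller dimension. The image $\im(F)$ of a monoidal functor $F:\EX\to\EA$ between fusion categories consists of the direct summands of the objects $F(x)$. We call $F$ {\it surjective} if $\im(F)=\EA$.

Let $\EX$ be a braided fusion category with braiding $c_{x,y}$. We write $\overline{\EX}$ for the same fusion category with braiding $c_{y,x}^{-1}$, and $\EB'|_\EX$ for the M\"{u}ger centralizer of a fusion subcategory $\EB$. If $\EX$ is non-degenerate and $\ED=\EB'|_\EX$, then by \cite[Thm.\,3.10, 3.14]{dgno},
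\begin{equation} \label{eq:centralizer}
\ED'|_\EX=\EB, \qquad \fpdim(\EB)\,\fpdim(\ED)=\fpdim(\EX).
\end{equation}

A {\it central functor} is a monoidal functor $F:\EX\to\EA$ together with a lift to a braided functor $\EX\to Z(\EA)$. Since the lift is braided,
\begin{equation} \label{eq:half}
\text{the half-braiding of $F(x)$ with the object $F(y)$ is $F(c_{x,y})$.}
\end{equation}
By naturality, this determines the half-braiding of $F(x)$ with every object of $\im(F)$. Hence {\it a surjective monoidal functor has at most one such lift}.

\subsection{Condensable algebras}

Let $F:\EX\to\EA$ be a monoidal functor between fusion categories and $F^\vee$ its right adjoint. Since $F^\vee$ is lax monoidal, $L_F:=F^\vee(\one)$ is an algebra in $\EX$. It satisfies
$$
\hom_\EX(x,L_F)\simeq\hom_\EA(F(x),\one).
$$
The following rules are immediate from this definition and from rigidity.
\begin{itemize}
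\item[(L1)] $F$ is fully faithful iff $L_F\simeq\one$.
\item[(L2)] $L_{G\circ F}\simeq F^\vee(L_G)$ as algebras. In particular, $L_{G\circ F}\simeq L_F$ if $G$ is fully faithful.
\item[(L3)] For a fusion subcategory $\EY\subset\EX$, the algebra $L_{F|_\EY}$ is the subalgebra of $L_F$ given by its largest subobject in $\EY$.
\end{itemize}

An algebra $L$ in a braided fusion category $\EX$ is called {\it condensable} if it is commutative and separable and $\hom(\one,L)\simeq\mathbb{C}$. Its right modules form a fusion category $\EX_L$. The local modules form a fusion subcategory $\EX_L^0$, which inherits a braiding from $\EX$. The free module functor $-\otimes L:\EX\to\EX_L$ is monoidal, and its right adjoint forgets the $L$-action, so $L_{-\otimes L}=L$.

\begin{thm} \label{thm:standard}
Let $\EX$ be a braided fusion category and $L$ a condensable algebra in $\EX$.
\begin{enumerate}
\item {\rm (\cite[Lemma\,3.5]{dmno}, \cite[Sec.\,2.4]{dno})} For a central functor $F:\EX\to\EA$, the algebra $L_F$ is condensable, and there is a monoidal equivalence $\EX_{L_F}\simeq\im(F)$ that identifies $-\otimes L_F$ with $F$.
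\item {\rm (\cite[Lemma\,3.11, 3.15]{dmno})} We have $\fpdim(\EX_L)=\fpdim(\EX)/\fpdim(L)$. The module $x\otimes L$ is local iff $x$ centralizes $L$, and $-\otimes L$ is braided on such objects.
\item {\rm (\cite[Cor.\,3.30, 3.32]{dmno})} If $\EX$ is non-degenerate, then $\EX_L^0$ is non-degenerate of dimension $\fpdim(\EX)/\fpdim(L)^2$. The functor $-\otimes L$ and the inclusion $\EX_L^0\subset\EX_L$ lift to the center and give a braided equivalence
$$
\EX\boxtimes\overline{\EX_L^0}\simeq Z(\EX_L).
$$
\item {\rm (\cite[Prop.\,3.16]{dmno}, \cite[Sec.\,4]{ffrs})} Forgetting the $L$-action identifies the condensable algebras $R$ in $\EX_L^0$ with those in $\EX$ that contain $L$. It gives a braided equivalence $(\EX_L^0)_R^0\simeq\EX_R^0$, under which $(x\otimes L)\otimes_L R=x\otimes R$ for $x$ centralizing $R$.
\end{enumerate}
\end{thm}

It is convenient to combine parts 1 and 3 in the following form.

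\begin{lem} \label{lem:recognize}
Let $\EA$ be a fusion category with a braided equivalence $\EX\boxtimes\overline{\EY}\simeq Z(\EA)$, where $\EX$ is non-degenerate. Let $F:\EX\to\EA$ and $g:\EY\to\EA$ be the restrictions of the forgetful functor. If $F$ is surjective, then there is a braided equivalence $H:\EX_{L_F}^0\to\EY$ such that $g\circ H(-\otimes L_F)\simeq F$ on the objects that centralize $L_F$.
\end{lem}
\begin{proof}
By Thm.\,\ref{thm:standard}(1), we may assume that $\EA=\EX_{L_F}$ and $F=-\otimes L_F$. Then Thm.\,\ref{thm:standard}(3) gives a second factorization $\EX\boxtimes\overline{\EX_{L_F}^0}\simeq Z(\EA)$. The two embeddings of $\EX$ in $Z(\EA)$ agree, because both lift the surjective functor $F$. In each factorization, the second factor is the centralizer of $\EX$. So the two second factors are the same subcategory of $Z(\EA)$. This gives $H$, and $g\circ H$ is isomorphic to the inclusion $\EX_{L_F}^0\subset\EA$.
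\end{proof}

For a braided fusion category $\EB$, the tensor product $T_\EB:\EB\boxtimes\overline{\EB}\to\EB$ is a central functor, with the lift $x\boxtimes y\mapsto(x,c_{x,-})\otimes(y,c_{-,y}^{-1})$. Its monoidal structure is
\begin{equation} \label{eq:T}
\id\otimes c_{x_2,y_1}\otimes\id:\; x_1\otimes x_2\otimes y_1\otimes y_2\to x_1\otimes y_1\otimes x_2\otimes y_2.
\end{equation}
We set $L_\EB:=L_{T_\EB}$ (see \cite[Sec.\,3.2]{dno}). This condensable algebra has the underlying object $\bigoplus_{b\in O(\EB)}b\boxtimes b^\ast$, so $\fpdim(L_\EB)=\fpdim(\EB)$.

\subsection{Unitarity and finiteness} \label{sec:unitary}

By a UMTC we mean a non-degenerate unitary braided fusion category. The category $Z(\EE)$ is a UMTC \cite{galindo}. UMTC's are closed under $\boxtimes$, under reversing the braiding, and under $\EX\mapsto\EX_L^0$ for a condensable algebra $L$ (see \cite{bek}; by \cite{gyz}, one can take $L$ to be a Q-system). These facts are already needed to state Thm.\,\ref{thm:main}.

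Every monoidal equivalence between unitary fusion categories is isomorphic to a unitary one \cite[Thm.\,1]{reutter}. The same then holds for full embeddings, which are equivalences onto their images. Therefore, we never have to check that an equivalence or an embedding is unitary.

For the finiteness, we use Ocneanu rigidity \cite[Thm.\,2.28, 2.31]{eno}: there are finitely many fusion categories with given fusion rules, up to equivalence, and finitely many monoidal functors between two given fusion categories, up to isomorphism.

\section{The exchange formula and the group $\Mext(\EE)$}

\subsection{Products of extensions} \label{sec:glue}

\begin{defn}
An {\it extension} of a unitary braided fusion category $\EB$ is a UMTC $\EM$ with a braided full embedding $\iota_\EM:\EB\hookrightarrow\EM$. Two extensions $\EM$ and $\EN$ are {\it equivalent} if there is a braided equivalence $H:\EM\to\EN$ with $H\circ\iota_\EM\simeq\iota_\EN$. We denote the set of equivalence classes by $\Ext(\EB)$, and regard $\EB$ as a subcategory of each of its extensions.
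\end{defn}

If $\EC$ is a \umtce\ and $\EM\in\Ext(\EC)$, then $\EC\subset\EE'|_\EM$. So by Eq.\,(\ref{eq:centralizer}),
\begin{equation} \label{eq:minimal}
\EM\in\Mext(\EC)\quad\Longleftrightarrow\quad\fpdim(\EM)=\fpdim(\EC)\,\fpdim(\EE).
\end{equation}

Let $\EM\in\Ext(\EB)$ and $\EP\in\Ext(\overline{\EB})$, and set $\ED:=\EB'|_\EM$. Then $L_\EB$ is a condensable algebra in $\EM\boxtimes\EP$. Consider the fusion category $\EA:=(\EM\boxtimes\EP)_{L_\EB}$ and the monoidal functors
$$
f:\EM\to\EA,\quad m\mapsto(m\boxtimes\one)\otimes L_\EB,
\qquad
g:\EP\to\EA,\quad p\mapsto(\one\boxtimes p)\otimes L_\EB.
$$

\begin{lem}[{cf.\ \cite[Lemma\,4.15]{lkw}}] \label{lem:fg}
\leavevmode
\begin{enumerate}
\item The functors $f$ and $g$ are fully faithful.
\item The module $f(m)$ is local iff $m\in\ED$, and $f|_\ED$ is braided.
\item We have $f|_\EB\simeq g|_\EB$. Composing $f|_\EB$ with the functor that forgets the $L_\EB$-action gives the lax monoidal functor $T_\EB^\vee$.
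\end{enumerate}
\end{lem}
\begin{proof}
The only simple summand of $L_\EB$ that lies in $\EM\boxtimes\one$ or in $\one\boxtimes\EP$ is the unit. So part 1 follows from (L3) and (L1). The object $m\boxtimes\one$ centralizes $L_\EB$ iff $m$ centralizes $\EB$. So part 2 follows from Thm.\,\ref{thm:standard}(2). By Thm.\,\ref{thm:standard}(1), we can identify $(\EB\boxtimes\overline{\EB})_{L_\EB}\subset\EA$ with $\EB$ in such a way that $-\otimes L_\EB$ becomes $T_\EB$. Then both $f|_\EB$ and $g|_\EB$ become $\id_\EB$, and the forgetful functor becomes $T_\EB^\vee$. This proves part 3.
\end{proof}

\begin{defn} \label{def:glue}
The {\it product of $\EM$ and $\EP$ along $\EB$} is the extension of $\ED$ given by
$$
\EM\ast_\EB\EP:=\big((\EM\boxtimes\EP)_{L_\EB}^0,\; f|_\ED\big).
$$
\end{defn}

By Thm.\,\ref{thm:standard}(3) and Eq.\,(\ref{eq:centralizer}), we have
\begin{equation} \label{eq:dim}
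\fpdim(\EM\ast_\EB\EP)=\frac{\fpdim(\EM)\,\fpdim(\EP)}{\fpdim(\EB)^2}=\frac{\fpdim(\ED)}{\fpdim(\EB)}\,\fpdim(\EP).
\end{equation}

Take $\EM\in\Mext(\EC)$ and $\EB=\overline{\EB}=\EE$, so that $\ED=\EC$. By (\ref{eq:minimal}) and (\ref{eq:dim}), for $\EK\in\Ext(\EE)$,
\begin{equation} \label{eq:iff}
\EM\ast_\EE\EK\in\Mext(\EC)\quad\Longleftrightarrow\quad\EK\in\Mext(\EE).
\end{equation}
Equivalences of extensions preserve $L_\EE$ and $f|_\EC$ up to isomorphism. We therefore obtain a map
$$
\ast_\EE:\Mext(\EC)\times\Mext(\EE)\to\Mext(\EC).
$$
This is the product $\boxtimes_\EE^{(-,-)}$ of \cite[Lemma\,4.11]{lkw}, since $f|_\EC$ is the canonical identification of $\EC$ with $\EC\boxtimes_\EE\EE=(\EC\boxtimes\EE)_{L_\EE}$.

\subsection{The exchange formula} \label{sec:exchange}

\begin{thm} \label{thm:exchange}
Let $\EB$ and $\ED$ be the centralizers of each other in a UMTC $\EM$. Let $\EP\in\Ext(\overline{\EB})$ and $\EN=\EM\ast_\EB\EP$. Then
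$$
\EM\ast_\ED\overline{\EN}\simeq\overline{\EP}\qquad\text{as extensions of $\EB$.}
$$
\end{thm}
\begin{proof}
Let $\EA,f,g$ be as in Sec.\,\ref{sec:glue}, so that $\EN\subset\EA$. By Thm.\,\ref{thm:standard}(3),
$$
Z(\EA)\simeq(\EM\boxtimes\EP)\boxtimes\overline{\EN}\simeq(\EM\boxtimes\overline{\EN})\boxtimes\EP.
$$
The forgetful functor restricts to $g$ on $\EP$, and to the central functor
$$
F:\EM\boxtimes\overline{\EN}\to\EA,\qquad m\boxtimes n\mapsto f(m)\otimes n
$$
on the other factor. We check that $L_F\simeq L_\ED$ and that $F$ is surjective.

\smallskip
{\it The algebra $L_F$.} Let $m\boxtimes n$ be a simple summand of $L_F$. Then $\hom_\EA(f(m)\otimes n,\one)\neq0$, so the simple objects $f(m)$ and $n$ of $\EA$ are dual to each other. Since $n$ is local, so is $f(m)$. By Lemma\,\ref{lem:fg}(2), we get $m\in\ED$, and then $n\simeq f(m^\ast)$ lies in the copy $f(\ED)$ of $\ED$ in $\EN$. Thus $L_F$ lies in $\ED\boxtimes\overline{\ED}\subset\EM\boxtimes\overline{\EN}$.

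On this subcategory, $F$ is the functor $x\boxtimes y\mapsto f(x)\otimes f(y)$. Its monoidal structure moves $f(x_2)$ past $f(y_1)$ by the half-braiding of $f(x_2)$, which is $f(c_{x_2,y_1})$ by (\ref{eq:half}) applied to the central functor $f$. Comparing with (\ref{eq:T}), we see that $F|_{\ED\boxtimes\overline{\ED}}\simeq f\circ T_\ED$. By (L3) and (L2), we obtain $L_F\simeq L_{f\circ T_\ED}\simeq L_\ED$ as algebras.

\smallskip
{\it The surjectivity.} By Thm.\,\ref{thm:standard}(1),(2) and Eq.\,(\ref{eq:dim}),
$$
\fpdim(\im(F))=\frac{\fpdim(\EM)\,\fpdim(\EN)}{\fpdim(\ED)}=\frac{\fpdim(\EM)\,\fpdim(\EP)}{\fpdim(\EB)}=\fpdim(\EA).
$$

\smallskip
Now Lemma\,\ref{lem:recognize} gives a braided equivalence $H:(\EM\boxtimes\overline{\EN})_{L_\ED}^0\to\overline{\EP}$ such that
$$
g\circ H\big((b\boxtimes\one)\otimes L_\ED\big)\simeq F(b\boxtimes\one)=f(b)\simeq g(b),
$$
naturally and monoidally in $b\in\EB$, where the last step is Lemma\,\ref{lem:fg}(3). Since $g$ is fully faithful, $H$ respects the embeddings of $\EB$.
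\end{proof}

\begin{cor} \label{cor:bijection}
The map $\EM\ast_\EB-:\Ext(\overline{\EB})\to\Ext(\ED)$ is a bijection, with the inverse $\EN\mapsto\overline{\EM\ast_\ED\overline{\EN}}$. In particular, for a \umtce\ $\EC$ and any $\EM\in\Mext(\EC)$, the map
$$
\EM\ast_\EE-:\Mext(\EE)\to\Mext(\EC)
$$
is a bijection.
\end{cor}
\begin{proof}
Thm.\,\ref{thm:exchange} says that the proposed inverse is a left inverse. With $\EB$ and $\ED$ interchanged, it says that it is a right inverse. The last statement follows from (\ref{eq:iff}).
\end{proof}

\begin{rema} \label{rema:earlier}
Statements close to Thm.\,\ref{thm:exchange} are known, and we claim novelty only for the proof by regrouping the factors of $Z(\EA)$ and for its use here.
\begin{enumerate}
\item For modular extensions, the formula for the inverse is the one found in the proof of \cite[Thm.\,5.4]{lkw}. Building on \cite{lkw}, Schopieray extended the bijection to pseudo-unitary non-minimal extensions with a prescribed centralizer \cite[Thm.\,4.3(c)]{schopieray}.
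\item The idea of solving $\EN\simeq(\EM\boxtimes\EP)_L^0$ for one factor goes back to the coset formula of \cite[Sec.\,7]{ffrs}, which is proved there with non-commutative Frobenius algebras. That $L_F$ is an algebra of the form $L_\ED$ is an instance of the classification of condensable algebras in a Deligne product \cite[Thm.\,3.6]{dno}, which we do not need.
\item In the work of Johnson-Freyd and Reutter \cite{jfr} (see also \cite[Prop.\,6.3.1]{talbot}), the non-degenerate extensions of $\EB$ correspond to Lagrangian algebras in the Drinfeld center of the 2-category of $\EB$-module categories. Together with the Morita invariance of such centers \cite{decoppet}, this explains bijections like Cor.\,\ref{cor:bijection} conceptually, at the cost of the theory of fusion 2-categories.
\end{enumerate}
\end{rema}

\subsection{The group structure on $\Mext(\EE)$} \label{sec:group}

We start with the formal properties of the product. The argument is that of \cite[Prop.\,4.13, 4.14]{lkw}.

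\begin{prop} \label{prop:formal}
For $\EK_1,\EK_2\in\Mext(\EE)$ and $\EM\in\Mext(\EC)$, we have
$$
\EK_1\ast_\EE\EK_2\simeq\EK_2\ast_\EE\EK_1,\qquad
(\EM\ast_\EE\EK_1)\ast_\EE\EK_2\simeq\EM\ast_\EE(\EK_1\ast_\EE\EK_2)
$$
as extensions of $\EE$ and of $\EC$, respectively.
\end{prop}
\begin{proof}
Write $T=T_\EE$, and let $\sigma:\EK_1\boxtimes\EK_2\to\EK_2\boxtimes\EK_1$ be the flip. Since $\EE$ is symmetric, its braiding is a monoidal isomorphism $T\circ\sigma\simeq T$ on $\EE\boxtimes\EE$. So $\sigma$ preserves the algebra $L_\EE$ and induces a braided equivalence between the categories of local modules. It carries $f|_\EE$ to $g|_\EE$, which is isomorphic to $f|_\EE$ by Lemma\,\ref{lem:fg}(3).

Let $\EX=\EM\boxtimes\EK_1\boxtimes\EK_2$. The category $(\EM\ast_\EE\EK_1)\ast_\EE\EK_2$ consists of the local modules over the algebra $(f\boxtimes\id)(L_\EE)$ in $\EX_{L_\EE\boxtimes\one}^0$. By Lemma\,\ref{lem:fg}(3) and (L2), the underlying algebra in $\EX$ is
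$$
R_1:=(T\boxtimes\id)^\vee(L_\EE)\simeq L_{T\circ(T\boxtimes\id)}.
$$
By Thm.\,\ref{thm:standard}(4), this extension is therefore $\EX_{R_1}^0$, with the embedding $x\mapsto(x\boxtimes\one\boxtimes\one)\otimes R_1$ of $\EC$. In the same way, $\EM\ast_\EE(\EK_1\ast_\EE\EK_2)$ is $\EX_{R_2}^0$ for $R_2=L_{T\circ(\id\boxtimes T)}$, with the embedding $x\mapsto(x\boxtimes\one\boxtimes\one)\otimes R_2$. The associator of $\EE$ is a monoidal isomorphism $T\circ(T\boxtimes\id)\simeq T\circ(\id\boxtimes T)$. Hence $R_1\simeq R_2$ as algebras.
\end{proof}

We can now prove the first half of Thm.\,\ref{thm:main}.

\begin{thm} \label{thm:group}
$(\Mext(\EE),\ast_\EE)$ is a finite abelian group with identity element $(Z(\EE),\iota_0)$.
\end{thm}
\begin{proof}
The set $\Mext(\EE)$ contains $(Z(\EE),\iota_0)$ and is a commutative semigroup by Prop.\,\ref{prop:formal}. All its translations are bijective by Cor.\,\ref{cor:bijection} for $\EC=\EE$. A non-empty commutative semigroup with this property is a group.

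\smallskip
{\it The identity element.} Pick any $\EK\in\Mext(\EE)$. The identity is the solution $\EU$ of $\EK\ast_\EE\EU\simeq\EK$, so $\overline{\EU}=\EK\ast_\EE\overline{\EK}$ by Cor.\,\ref{cor:bijection}. As in \cite[Lemma\,4.16]{lkw}, we identify it by means of the algebra $L_\EK$ in $\EK\boxtimes\overline{\EK}$, which contains $L_\EE$ by (L3). By Thm.\,\ref{thm:standard}(4), $L_\EK$ defines a condensable algebra $R$ in $\overline{\EU}$, hence also in $\EU$, and $\overline{\EU}{}_R^0\simeq(\EK\boxtimes\overline{\EK})_{L_\EK}^0$. The latter category has dimension $1$. By Thm.\,\ref{thm:standard}(2),(3), it follows in turn that
$$
\fpdim(R)^2=\fpdim(\EU)=\fpdim(\EE)^2,\qquad\fpdim(\EU_R)=\fpdim(\EE),
$$
and that $-\otimes R$ lifts to a braided equivalence $\EU\simeq Z(\EU_R)$. Here $\fpdim(R)$ is taken in $\EU$. The monoidal functor $j=f(-)\otimes R:\EE\to\EU_R$ satisfies
$$
\hom_{\EU_R}(j(e),\one)\simeq\hom_\EU(f(e),R)\simeq\hom_{\EK\boxtimes\overline{\EK}}(e\boxtimes\one,L_\EK)\simeq\hom_\EE(e,\one).
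$$
So $j$ is fully faithful by (L1), and it is an equivalence because the dimensions agree. Using $j$ to identify $\EU_R$ with $\EE$, we obtain a braided equivalence $\EU\simeq Z(\EE)$ whose restriction to $\EE$ lifts $\id_\EE$. The only such lift is $\iota_0$.

\smallskip
{\it The finiteness.} Every $\EK\in\Mext(\EE)$ has dimension $\fpdim(\EE)^2$. Since simple objects have dimension at least $1$, this number bounds both the rank of $\EK$ and its fusion coefficients $N_{xy}^z\leq\fpdim(x)\fpdim(y)$. By Ocneanu rigidity (see Sec.\,\ref{sec:unitary}), there are finitely many choices for the fusion category $\EK$, for its braiding, which is determined by a monoidal functor $\EK\to Z(\EK)$, and for the embedding of $\EE$.
\end{proof}

\begin{rema}
The argument that identifies $\EU$ applies word for word to $\overline{\EU}$. So $\EK\ast_\EE\overline{\EK}\simeq(Z(\EE),\iota_0)$, i.e.\ the inverse of $\EK$ is $\overline{\EK}$.
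\end{rema}

\section{The $\Mext(\EE)$-torsor $\Mext(\EC)$} \label{sec:torsor}

In this section, we complete the proof of Thm.\,\ref{thm:main}.

\begin{thm} \label{thm:torsor}
Let $\EC$ be a \umtce\ such that $\Mext(\EC)$ is not empty. Then $\ast_\EE$ is a free and transitive action of $\Mext(\EE)$ on $\Mext(\EC)$.
\end{thm}
\begin{proof}
Let $\EM\in\Mext(\EC)$. By Cor.\,\ref{cor:bijection}, we can write $\EM\simeq\EM\ast_\EE\EK$ for some $\EK\in\Mext(\EE)$. By Prop.\,\ref{prop:formal} and Thm.\,\ref{thm:group},
$$
\EM\ast_\EE Z(\EE)\simeq\EM\ast_\EE(\EK\ast_\EE Z(\EE))\simeq\EM\ast_\EE\EK\simeq\EM.
$$
Together with Prop.\,\ref{prop:formal}, this shows that $\ast_\EE$ is a group action. All its orbit maps $\EM\ast_\EE-$ are bijective by Cor.\,\ref{cor:bijection}, so it is free and transitive.
\end{proof}

\begin{rema}
Unitarity entered only through Sec.\,\ref{sec:unitary}. If one drops the word ``unitary'' and reads ``non-degenerate braided fusion category'' for ``UMTC'', the same text proves Thm.\,\ref{thm:main} for the minimal non-degenerate extensions of any braided fusion category. No spherical structure is involved. That unitarity can be relaxed has been noted before (see \cite[Sec.\,3.2]{schopieray} and references therein).
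\end{rema}

\section{Conclusions and outlook} \label{sec:outlook}

We have shown that the product $\EM\ast_\EB-$ and its inverse are two readings of one equivalence $Z(\EA)\simeq\EM\boxtimes\EP\boxtimes\overline{\EN}$, and that the group and the torsor of Lan, Kong and Wen follow from this. The argument does not require the extensions to be minimal. By Cor.\,\ref{cor:bijection}, a single modular extension of $\EC$ identifies all extensions of $\EE$ with all extensions of $\EC$, and multiplies their dimensions by $\fpdim(\EC)/\fpdim(\EE)$. We end with two questions that we have not addressed.
\begin{enumerate}
\item We located $L_F$ by looking at its simple summands. Does Thm.\,\ref{thm:exchange} hold for non-semisimple finite braided tensor categories, with exact algebras in place of separable ones?
\item We worked with equivalence classes, but the equivalence $H$ in Thm.\,\ref{thm:exchange} is explicit. Can it be used to give an equally short treatment of the 2-groupoids of extensions, including their coherence data?
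\end{enumerate}

\end{document}
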